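\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dens}{dens}
\def\aK{\Bbbk}
\def\mP{\mathbb P}
\def\mZ{\mathbb Z}
\def\mR{\mathbb R}
\def\kO{\mathcal O}
\def\kA{\mathcal A}
\def\kF{\mathcal F}
\def\kG{\mathcal G}
\def\kM{\mathcal M}
\def\sH{\mathsf H}
\def\sEnd{\mathcal End}
\def\vi{\varphi}
\def\La{\Lambda}
\def\Ga{\Gamma}
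\def\Si{\Sigma}
\def\smtr#1{\big(\begin{smallmatrix}#1\end{smallmatrix}\big)}

\title[Wild Cohen--Macaulay Type in Positive Characteristic]{Graded Algebras of Wild Cohen--Macaulay Type in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C14, 13A35, 14J60, 16G60}
\keywords{Cohen--Macaulay modules, representation type, Ulrich sheaves, Frobenius morphism}

\begin{document}

\begin{abstract}
We determine which standard graded algebras of dimension at least $3$ over an algebraically closed field of positive characteristic are Cohen--Macaulay wild. The algebras are not assumed to be Cohen--Macaulay. In particular, apart from a short classical list, every smooth projective variety of dimension at least $2$ over such a field is wild in every embedding, and even strictly Ulrich wild.
\end{abstract}
\maketitle

\section{Introduction}

A basic question about a graded ring is how hard it is to classify its graded maximal Cohen--Macaulay modules. The general answers known so far concern rings that are themselves Cohen--Macaulay. Those of finite type were found in \cite{eh}. Drozd and Tovpyha \cite[Theorem 2.1]{dt} proved that a standard graded Cohen--Macaulay algebra $R$ of dimension $d$ over an infinite field is wild if
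\begin{equation}\label{dt}
 \dim (R/\mathbf y)_c>2\quad\text{for some } c>m-d+1,
\end{equation}
where $\mathbf y$ is a homogeneous system of parameters whose degrees add up to $m$. Faenzi and Pons-Llopis \cite{fp} then settled the reduced case over algebraically closed fields. By their theorem, a reduced arithmetically Cohen--Macaulay projective scheme of dimension at least $2$ is wild unless it is
\begin{equation}\label{list}
\parbox{.82\textwidth}{a linear space, a quadric with at most one singular point, the Veronese surface in $\mP^5$, or a smooth rational normal surface scroll of degree $3$ or $4$.}
\end{equation}
They left two questions. One is to find the type of varieties that are not arithmetically Cohen--Macaulay, which they described as wide open even for smooth surfaces. The other is their Conjecture 1: an integral variety of dimension at least $2$ that is not of minimal degree should be wild in the strongest sense, namely strictly Ulrich wild. In characteristic $0$ the conjecture is false, since Anghel \cite{a1,a2} has found smooth complex surfaces with no Ulrich bundles and even no arithmetically Cohen--Macaulay bundles.

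In this paper we treat positive characteristic. We remove the Cohen--Macaulay hypothesis on the ring and show that no new exceptions appear. We also prove the conjecture for all normal, linearly normal varieties that carry a non-zero Cohen--Macaulay sheaf. This last condition is necessary, and it holds for all smooth varieties and all surfaces. The main step is a proof that some simple Ulrich sheaf has extensions with infinitely many others.

The syzygy construction of \cite{dt,fp} does not produce Cohen--Macaulay modules over a general ring, so we need another source of them. We use direct images from $(\mP^1)^n$, as in \cite{es}, together with the Frobenius morphism, as in Ma's construction of lim Ulrich sequences \cite{ma}. Pine \cite{pi} has obtained Ulrich bundles on smooth surfaces in positive characteristic as Frobenius direct images of Ulrich bundles for a high multiple of the polarization (for the latter on complex surfaces see \cite{chu}). The use of Frobenius to produce graded Cohen--Macaulay modules goes back to Hartshorne and Peskine--Szpiro.

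Throughout, $\aK$ is an algebraically closed field and $X\subset\mP^N$ is a closed subscheme of dimension $n\ge2$. Its homogeneous coordinate ring $R$ has dimension $d=n+1$ and graded maximal ideal $\mathfrak m$. A coherent sheaf $E$ on $X$ is called \emph{CM} if it has depth $n$ at all closed points of its support. It is \emph{ACM} if, in addition, $H^l(E(j))=0$ for $0<l<n$ and all $j$. The functor $\Ga_*$ identifies ACM sheaves with graded maximal Cohen--Macaulay $R$-modules. The sheaf $E$ is \emph{Ulrich} if $E(-1),\dots,E(-n)$ have no cohomology. Ulrich sheaves are ACM \cite{esw}.

\begin{definition}[\cite{dt,fp}]
\begin{enumerate}
\item A \emph{family} over a $\aK$-algebra $\La$ is a finitely generated graded $R$-$\La$-bimodule $\kM$, flat over $\La$, such that $\kM\otimes_\La-$ takes finite dimensional $\La$-modules to maximal Cohen--Macaulay $R$-modules. It is \emph{strict} if this functor preserves indecomposability and non-isomorphy.
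\item $R$ is \emph{CM-wild}, and $X$ is \emph{ACM-wild}, if strict families exist over all finitely generated $\aK$-algebras.
\item $X$ is \emph{strictly Ulrich wild} if these families can be chosen so that the functors are fully faithful, with values in the modules of sections of Ulrich sheaves.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem}
\begin{enumerate}
\item For CM-wildness one strict family over $\aK\langle x,y\rangle$ suffices \cite[Remark 1.4]{dt}.
\item We shall assume that $X$ carries a faithful CM sheaf. This holds if $X$ is locally Cohen--Macaulay (take $\kO_X$) or is a surface of pure dimension without embedded points (take $\omega_X$). It costs no generality. Indeed, let $R$ be any standard graded algebra. The annihilator of a maximal Cohen--Macaulay module is determined by its localizations at the minimal primes of $R$. Hence one such graded module $M$ has the smallest annihilator $I$. Either $M=0$ and there is nothing to classify, or we may replace $R$ by $R/I$, and $\widetilde M$ is a faithful CM sheaf on $\Proj R/I$.
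\item The varieties \eqref{list} are known to be of finite, discrete or tame type. See the introduction of \cite{fp} for references, and for a caveat about quadric cones in characteristic $2$.
\end{enumerate}
\end{remark}

\section{The Main Theorem}

The \emph{sectional genus} of an integral variety means here the geometric genus of its general linear section of dimension $1$.

\begin{theorem}\label{main}
Suppose that $\aK$ has characteristic $p>0$ and that $X$ carries a faithful CM sheaf.
\begin{enumerate}
\item If $X$ is integral of positive sectional genus, it is strictly Ulrich wild.
\item $R$ is CM-wild, unless $X$ is regular in codimension $1$ and every component of its normalization $\tilde X$, with the induced polarization, is in the list \eqref{list}. In that case $X$ and $\tilde X$ have equivalent categories of ACM sheaves.
\end{enumerate}
\end{theorem}

For (1) we construct Ulrich sheaves as kernels of matrices over a free algebra, and distinguish them by their cohomology against line bundles on two intersecting curves. We need several lemmas. The characteristic is arbitrary unless stated otherwise, and until Lemma~\ref{sing} we suppose that $X$ is integral and $G\ne0$ is a CM sheaf on it.

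\begin{lemma}\label{ulr}
Let $Y$ be an integral projective variety of dimension $n$.
\begin{enumerate}
\item If $Q\in D^b(Y)$ and $R\Ga(Q(-i))=0$ for $1\le i\le n$, then the cohomology sheaves of $Q$ are Ulrich. Hence Ulrich sheaves form an abelian subcategory closed under extensions, in which length is at most rank.
\item Call two non-isomorphic simple objects $F,F'$ of this category \emph{neighbours} if $\Ext^1(F,F')\ne0$ or $\Ext^1(F',F)\ne0$. If some $F$ has infinitely many neighbours, then $Y$ is strictly Ulrich wild.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Beilinson's resolution, the direct image of $Q$ under a finite linear projection to $\mP^n$ is $R\Ga(Q)\otimes\kO$. So its cohomology sheaves are trivial bundles.

(2) Suppose there are non-zero classes $\epsilon_j\in\Ext^1(F,F_j)$ for five distinct neighbours $F_j$; the opposite direction is symmetric. To linear maps $u_j:L_0\to L_j$ $(1\le j\le5)$ assign the extension of $F\otimes L_0$ by $\bigoplus F_j\otimes L_j$ with class $(\epsilon_j\otimes u_j)$. The six sheaves have only scalar endomorphisms and no maps to one another, so this functor is fully faithful. For every finitely generated $\La$, the five subspace quiver, in either orientation, has a representation in free $\La$-modules of finite rank that defines a full embedding of $\La$-modules (cf.\ \cite{br}). Applying our construction to this representation and to $\Ga_*F,\Ga_*F_j$ gives the required family.
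\end{proof}

Fix a general linear projection $\pi:X\to\mP^n$. It is finite and separable, and $\pi_*G$ is locally free. Put $P=(\mP^1)^n$ and $K=\aK(P)$. Identify $P/S_n$ with $\mP^n$ so that $\pi$ is \'etale over the generic point of the discriminant. The field $K\cap\aK(X)$ is then unramified along the discriminant. So it is fixed by all transpositions and equals $\aK(\mP^n)$. Since $K/\aK(\mP^n)$ is Galois and $P\to\mP^n$ is flat, the scheme $X'=X\times_{\mP^n}P$ is integral.

Let $\tau:X'\to P$ be the projection and $\kG$ the pull-back of $G$ to $X'$. Put
\[
 V=\tau_*\kG,\qquad \kA=\tau_*\sEnd(\kG).
\]
Then $V$ is a vector bundle, say of rank $r$, and the generic fibre $\kA_K$ acts irreducibly on $V_K$. Sheaves on $P$ and $X'$ are twisted by vectors $a\in\mZ^n$, and an integer $c$ stands for $(c,\dots,c)$. Thus $\kO_X(1)$ pulls back to $\kO(1)$. Fix an integer $c_1\ge1$ such that $\kA(c_1)$ is globally generated.

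\begin{lemma}\label{van}
Let $W$ be a vector bundle on $P$. If all $|a_j|$ are large enough, then $W(a)$ has cohomology only in degree $\nu=\#\{j\mid a_j<0\}$.
\end{lemma}
\begin{proof}
Take a resolution $\dots\to F_1\to F_0\to W$ by sums of line bundles. By the K\"unneth formula $F_0(a),\dots,F_n(a)$ have cohomology only in degree $\nu$. So $H^l(W(a))=0$ for $l>\nu$. For $l<\nu$ apply this to $W^*\otimes\omega_P$ and $-a$, and use Serre duality.
\end{proof}

We denote the remaining group by $\sH(W(a))$. For $m\in\mZ$ let $I(m)=\{0,\dots,m\}$ if $m\ge0$ and $I(m)=\{m+1,\dots,-1\}$ if $m<0$. Put $I(a)=\prod_jI(a_j)$. In affine coordinates $t_1,\dots,t_n$ the monomials $t^u$, $u\in I(a)$, are a basis of $\sH(\kO(a))$. If $b\ge a$ has the same signs as $a$, the form $t^w$, $w\in I(b-a)$, sends $t^u$ to $t^{u+w}$ when $u+w\in I(b)$, and to $0$ otherwise.

The \emph{density} of a subset or a subspace is its cardinality or dimension divided by that of the ambient set or space. In the next two lemmas we fix $x,y\in\mR^n$ with $x_j<y_j$ and $x_jy_j>0$ for all $j$. The vectors $a,b\in\mZ^n$ depend on an integer $q\to\infty$, with $a-qx$ and $b-qy$ bounded. By Riemann--Roch, $\dim\sH(V(a))=(r+o(1))|I(a)|$, and likewise for $b$.

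\begin{lemma}\label{box}
There is $\delta\in(0,1)$ with the following property for $q\gg0$. If $\Ga\subseteq I(a)$ has density $\gamma$, then $\Ga^+=(\Ga+I(b-a))\cap I(b)$ has density at least $\gamma+\delta\gamma(1-\gamma)$ in $I(b)$.
\end{lemma}
\begin{proof}
Choose $\varepsilon>0$ such that, for all $j$ and $q\gg0$, the smaller of the numbers $|I(a_j)|,|I(b_j)|$ is at most $1-\varepsilon$ times the larger. Consider first a single coordinate, with $\Ga\ne\emptyset$ and $\Ga^+\ne I(b)$. If $a>0$, then $|\Ga^+|\ge|\Ga|+b-a$, so $1-\dens\Ga^+\le(1-\varepsilon)(1-\gamma)$. If $a<0$, the set $(I(b)\setminus\Ga^+)-I(b-a)$ lies in $I(a)\setminus\Ga$. Counting in the same way gives $|\Ga^+|\ge|\Ga|$, so $\dens\Ga^+\ge(1+\varepsilon)\gamma$. Thus in one coordinate the density always grows by at least $\varepsilon\gamma(1-\gamma)$.

In general $\Ga^+$ is obtained by performing this operation in each coordinate, in any order. Let $\gamma_L$ be the density of $\Ga$ on a line $L$ of the box $I(a)$. The variance of a function on a product space is at most the sum of its mean variances in the separate variables (the Efron--Stein inequality). Hence, for some $j$, the mean of $\gamma_L(1-\gamma_L)$ over the lines in direction $j$ is at least $\gamma(1-\gamma)/n$. Treating this coordinate first, we get the claim with $\delta=\varepsilon/n$.
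\end{proof}

\begin{lemma}\label{exp}
Let $q\gg0$. For every non-zero subspace $U\subseteq\sH(V(a))$, the subspace $U'=H^0(\kA(b-a))\cdot U$ of $\sH(V(b))$ is the whole space or has greater density than $U$.
\end{lemma}
\begin{proof}
Put $\gamma=\dens U$ and $\gamma_0=1/(4r)$. All estimates are uniform in $U$.

Suppose first that $\gamma\le\gamma_0$. Embed $V$ as a subbundle of some $\kO(c)^k$. By Lemma~\ref{van} for the quotient bundle, the induced maps on $\sH$ are injective. Order the monomials $t^ue_l$ lexicographically in $(u,l)$, and call the smallest monomial of a vector its initial one. The initial monomials of $U$ form sets $\Ga_1,\dots,\Ga_k\subseteq I(a+c)$ of total size $\dim U$, each of density at most $1/2$. Multiplying by monomials, we see that each $t^ue_l$ with $u\in\Ga_l^+$ is initial for $U'$. By Lemma~\ref{box}, $\dens U'\ge(1+\delta/2-o(1))\gamma>\gamma$.

This argument used only multiplication by forms, so it also applies to $V^*\otimes\omega_P$ and the pair $(-b,-a)$. Under Serre duality the forms of degree $b-a$ carry $U'^\perp$ into $U^\perp$. This proves the lemma when $\dens U'\ge1-\gamma_0$.

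For the remaining case it is enough to prove that
\begin{equation}\label{mid}
 \dens U'\ge\gamma+\delta\gamma(1-\gamma)-o(1).
\end{equation}
Indeed, if $\gamma>\gamma_0$ and $\dens U'<1-\gamma_0$, then \eqref{mid} forces $\gamma\le1-\gamma_0/2$, so $\gamma(1-\gamma)$ is bounded away from $0$.

Choose $\iota:V\to\kO(c)^r$ and $\iota':\kO(c)^r\to V(c')$ whose compositions in both orders are multiplication by a non-zero form $\lambda$. By initial monomials, multiplication by $\lambda$ has image of density $1-o(1)$ in $\sH(\kO(a+c))$. So the image of $\iota$ in $\sH(\kO(a+c))^r$ has density $1-o(1)$. Its kernel therefore has density $o(1)$, and $\dens\iota(U)\ge\gamma-o(1)$.

Extend scalars to $K$ and take affine coordinates $t$ centred at the tautological $K$-point of $P$, that is, at the generic point. Write the elements of $K\otimes\iota(U)$ as $\sum t^uv_u$ with $v_u\in K^r$, and let $\Ga$ be the set of their initial exponents. Then $\dim\iota(U)\le r|\Ga|$.

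For $\psi\in H^0(\kA(c_1))$, the matrix $\Phi=\iota\psi\iota'$ consists of forms of degree $c_2=c_1+c'$ and satisfies $\Phi\iota=\iota\lambda\psi$. The constant terms $\Phi(0)$ span the algebra $\iota\kA_K\iota^{-1}$, which acts irreducibly on $K^r$. Let $v\in K\otimes\iota(U)$ have initial term $t^uv_u$, let $\Phi$ be in the $K$-span of these matrices, and let $w\in I(b-a-c_2)$ satisfy $u+w\in I(b+c)$. Then $t^w\Phi v\in K\otimes\iota(U')$ has no exponent smaller than $u+w$. Its coefficient at $t^{u+w}$ is $\Phi(0)v_u$, which can be any vector of $K^r$. Therefore
\[
 \dim U'\ge r\,\bigl|(\Ga+I(b-a-c_2))\cap I(b+c)\bigr|.
\]
The boxes $I(b+c)$ and $I(b+c-c_2)$ differ by $O(q^{n-1})$ points. Now \eqref{mid} follows from Lemma~\ref{box}, since $\gamma+\delta\gamma(1-\gamma)$ increases with $\gamma$.
\end{proof}

From now on $q$ is sufficiently large, and $f:X\to Y$ is one of the following morphisms:
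\begin{itemize}
\item[(F)] the $\aK$-linear Frobenius morphism $X\to X^{(q)}$, where $q$ is a power of the characteristic $p>0$;
\item[(V)] the isomorphism of $X$ with its $q$-th Veronese image.
\end{itemize}
Let $g:X'\to Y$ be the composition of $X'\to X$ with $f$. It is finite, and $g^*\kO_Y(1)=\kO(q)$. For a sheaf $\kF$ on $X'$ and $1\le i\le n$ put
\[
 h_i(\kF)=H^{i-1}(X',\kF(-iq)).
\]

Define $x^1,\dots,x^n,y\in\mR^n$ by $x^\mu_\mu=\mu+\frac13$, $x^\mu_j=j+\varepsilon$ for $j\ne\mu$, and $y_j=j+\frac23$. Consider the linear system
\begin{equation}\label{sys}
 \sum_\mu\lambda_\mu\prod_j|x_j^\mu-i|=\prod_j|y_j-i|\qquad(1\le i\le n).
\end{equation}
For $\varepsilon=0$ its matrix is diagonal with positive diagonal entries. We fix $\varepsilon\in(0,\frac13)$ so small that the system has a unique solution and all $\lambda_\mu$ are positive. Put $\alpha^\mu=\lfloor qx^\mu\rfloor$ and $\beta=\lfloor qy\rfloor$. The vectors $x^\mu-i$ and $y-i$ have the first $i-1$ coordinates negative and the rest positive. So, by Lemma~\ref{van}, if $\kF$ is $\kG(\alpha^\mu)$, $\kG(\beta)$ or a twist of one of them by a bounded vector, then $h_i(\kF)$ is the only cohomology of $\kF(-iq)$.

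\begin{proposition}\label{AB}
There are positive integers $m_0,\dots,m_n$ such that the sheaves $A=\bigoplus_\mu\kG(\alpha^\mu)^{m_\mu}$, $B=\kG(\beta)^{m_0}$ and the space $\Psi=\Hom(A,B)$ have the following properties.
\begin{enumerate}
\item $\dim\Psi U>\dim U$ for every non-zero proper subspace $U\subset h_i(A)$.
\item There is $\vi_0\in\Psi$ such that all $h_i(\vi_0)$ are bijective.
\item If $\vi:A^t\to B^t$ and all $h_i(\vi)$ are bijective, then $\vi$ is surjective and $g_*\Ker\vi$ is an Ulrich sheaf on $Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
After division by $rq^n$, the system
\[
 \sum_\mu\lambda_\mu\dim h_i(\kG(\alpha^\mu))=\dim h_i(\kG(\beta))\qquad(1\le i\le n)
\]
tends to \eqref{sys}. So it has a positive rational solution, and we can choose the $m_\mu$ with $\dim h_i(A)=\dim h_i(B)$ for all $i$.

Given a non-zero $U\subseteq h_i(A)$, let $U_\mu\subseteq h_i(\kG(\alpha^\mu))$ be the sum of its $m_\mu$ projections. Then $\dens U_\mu\ge\dens U$ for some $\mu$, and $\Psi U\supseteq(U_\mu')^{m_0}$. Lemma~\ref{exp} gives (1), and also $\Psi h_i(A)=h_i(B)$. This holds for every positive multiple of $(m_0,\dots,m_n)$.

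We use the following theorem on non-commutative rank; see \cite[\S1]{iqs}. If $\mathcal B$ is a space of square matrices over $\aK$ and $\dim\mathcal BU\ge\dim U$ for all subspaces $U$, then $M_t(\aK)\otimes\mathcal B$ contains an invertible matrix for some $t$. So, after replacing $A,B$ by $A^t,B^t$ for a suitable $t$, bijectivity of $h_i(\vi_0)$ is a non-empty open condition on $\vi_0\in\Psi$ for each $i$. This proves (2).

In (3), Lemma~\ref{ulr}(1) applies to the complex $g_*A^t\to g_*B^t$, so its kernel and cokernel are Ulrich. In particular, $(\operatorname{Coker}\vi)(-q)$ has no sections. It is a quotient of the globally generated sheaf $B(-q)^t$, so it is zero.
\end{proof}

Next we choose the curves. Put $q'=q$ in case (F) and $q'=1$ in case (V). Let $z_0,\dots,z_{n-1}$ be general forms of degree $q/q'$ on $\mP^n$. On $X$ we have $z_j^{q'}=f^*\ell_j$ for linear forms $\ell_j$ on $Y$. Define subschemes of $Y$ by the following ideals:
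\[
 C:(\ell_1,\ell_2,\dots,\ell_{n-1}),\quad C':(\ell_0,\ell_2,\dots,\ell_{n-1}),\quad C'':(\ell_0\ell_1,\ell_2,\dots,\ell_{n-1}).
\]
By Bertini's theorems $C$ and $C'$ are integral curves. They meet in a non-empty finite set of smooth points of $Y$. In case (V) they have positive geometric genus, since they cover smooth complete intersection curves of large degree in $\mP^n$. In case (F) they are Frobenius twists of general linear sections of $X$, and \emph{we assume that $X$ has positive sectional genus}.

Given $\eta\in\Pic^0C$ and $\eta'\in\Pic^0C'$, choose a line bundle $\zeta$ on $C''$ with restrictions $\eta$ and $\eta'(1)$, for instance by using divisors disjoint from $C\cap C'$. Multiplication by $\ell_1$ gives an exact sequence
\begin{equation}\label{glue}
 0\to\eta'\to\zeta\to\eta\to0.
\end{equation}
The equations of each of the three curves form a regular sequence on any CM sheaf. Hence \eqref{glue} stays exact when tensored with a CM sheaf, and tensoring with $\eta$, $\eta'$ or $\zeta$ preserves short exact sequences of CM sheaves. For $\xi\in\{\eta,\eta',\zeta\}$ put
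\[
 h_\xi(\kF)=H^0(X',\kF(-q)\otimes g^*\xi)=H^0(Y,(g_*\kF)(-1)\otimes\xi).
\]

Call $\eta$ \emph{good} if $H^1(\kF(-q-1)\otimes g^*\eta)=0$ for $\kF=A,B$ and $h_\eta(\vi_0)$ is bijective. Define good $\eta'$ in the same way. The supports are curves, so $H^1$ then vanishes for all higher twists as well. Goodness is an open condition, and the spaces $h_\eta(A),h_\eta(B)$ form vector bundles over the good locus.

The trivial bundle is good. Indeed, let $\kF$ be $A$, $B$ or their twist by $-1$. The $j$-th term of the Koszul resolution of $\kF(-q)\otimes g^*\kO_C$ has cohomology only in degree $j$. So this sheaf has no $H^1$, and
\begin{equation}\label{filt}
 h_{\kO_C}(\kF)\text{ has a natural filtration with quotients } h_i(\kF)^{\binom{n-1}{i-1}}.
\end{equation}
In particular, $\dim h_\eta(A)=\dim h_{\eta'}(A)$ is the same number $m$ for all good $\eta,\eta'$, and $m\ge\sum_i\dim h_i(A)$.

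Extend $\vi_0$ to a basis $\vi_0,\psi_1,\dots,\psi_k$ of $\Psi$ and let $\Si$ be the free algebra $\aK\langle\psi_1,\dots,\psi_k\rangle$. We identify $\Psi$ with the elements of degree at most $1$ in $\Si$, so that $\vi_0=1$. Let $h$ be one of $h_i,h_\eta,h_{\eta'},h_\zeta$, with $\eta,\eta'$ good. Then $h(\vi_0)$ is bijective, and $h(A)$ becomes a $\Si$-module on which $\psi\in\Psi$ acts as $h(\vi_0)^{-1}h(\psi)$. We denote this module by $h$ too. The modules $h_i$ are simple by Proposition~\ref{AB}(1). By \eqref{filt} they are the composition factors of $h_{\kO_C}$ and of $h_{\kO_{C'}}$. The sequence \eqref{glue} gives an exact sequence of $\Si$-modules
\begin{equation}\label{ses}
 0\to h_{\eta'}\to h_\zeta\to h_\eta\to0.
\end{equation}

\begin{lemma}\label{test}
\begin{enumerate}
\item The sequence \eqref{ses} does not split.
\item For general $\eta$, no $h_i$ is a submodule or a quotient of $h_\eta$. The same holds for general $\eta'$.
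\end{enumerate}
\end{lemma}
\begin{proof}
We first translate homomorphisms into morphisms of sheaves. Let $\sigma:h\to h'$ be a homomorphism between two of our modules. Let $c\in\mZ^n$ with $0\le c\le c_1$, and let $\rho_l\in\Hom(A,A(c))$, $u_l\in h(A)$. We claim that
\begin{equation}\label{rel}
 \textstyle\sum_l\rho_lu_l=0\ \text{ in }h(A(c))\quad\Longrightarrow\quad\sum_l\rho_l\sigma(u_l)=0\ \text{ in }h'(A(c)).
\end{equation}
The map $\sigma_B=h'(\vi_0)\sigma h(\vi_0)^{-1}$ satisfies $\sigma_Bh(\psi)=h'(\psi)\sigma$ for all $\psi\in\Psi$. So $\sum\rho_l\sigma(u_l)$ is killed by every morphism $A(c)\to B$. These morphisms have no common kernel in $h'(A(c))$. For $h'=h_i$ this follows from Lemma~\ref{exp}, and for $h'=h_\xi$ from the global generation of $\kO(\beta-\alpha^\mu-c)$. This proves \eqref{rel}.

Let $P\subset\mP=\mP^{2^n-1}$ be the Segre embedding. Consider the objects
\[
 W_{h_i}=\tau_*A(-iq)[i-1],\qquad W_{h_\xi}=\tau_*(A(-q)\otimes g^*\xi)
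\]
of $D^b(\mP)$. For integers $0\le c\le c_1+2^n$, the complex $R\Ga(W_{h'}(c))$ is $h'(A(c))$ placed in degree $0$. Suppose that $h$ is $h_1$ or $h_\xi$. Then $W_h$ is a $0$-regular sheaf, so it has a linear resolution
\[
 \dots\to\kO_\mP(-1)^{b_1}\to h(A)\otimes\kO_\mP\to W_h\to0
\]
of length at most $2^n$. Hence, for $0\le c\le c_1$, taking $H^0$ identifies $\Hom(W_h,W_{h'}(c))$ with the linear maps $h(A)\to h'(A(c))$ that preserve the relations whose coefficients are linear forms. By \eqref{rel}, $\sigma$ comes from a unique morphism $\tilde\sigma:W_h\to W_{h'}$.

This morphism commutes with every $\rho\in\Hom(A,A(c))$ for integers $0\le c\le c_1$. It suffices to check this on an element $u\in h(A)$. By regularity $\rho u=\sum\lambda_lu_l$ with forms $\lambda_l$ of degree $c$, and then \eqref{rel} gives $\rho\sigma(u)=\sum\lambda_l\sigma(u_l)=\tilde\sigma(\rho u)$.

(1) A splitting of \eqref{ses} would give a splitting of $W_{h_\zeta}\to W_{h_\eta}$. Take a point of $P$ at which all the $z_j$ vanish, and let $O$ be its local ring modulo $((z_0z_1)^{q'},z_2^{q'},\dots,z_{n-1}^{q'})$. The stalk of $W_{h_\zeta}$ is a free $O$-module. The stalk of $W_{h_\eta}$ is non-zero and is killed by the non-zero element $z_1^{q'}$ of $O$. So it is not a direct summand of a free module.

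(2) Let $\sigma:h_i\to h_\eta$ be injective. A general form of degree $(1,0,\dots,0)$ acts injectively on $h_\eta(A)$, hence on $h_i(A)$ by \eqref{rel}. But $\chi(V(a))=ra_1\cdots a_n+(\text{terms of lower degree})$, so this twist lowers $\dim h_i(A)$ when the first coordinate is negative, that is, when $i\ge2$. Therefore $i=1$, and $\tilde\sigma$ is a non-zero map $\tau_*A(-q)\to W_{h_\eta}$.

Now let $\sigma:h_\eta\to h_i$ be non-zero. Then $\tilde\sigma$ is a non-zero element of $\Ext_\mP^{i-1}(W_{h_\eta},\tau_*A(-iq))$. The $n-1$ forms $z_1^{q'},\dots,z_{n-1}^{q'}$ of degree $q$ kill the first argument and are a regular sequence on the second. By Rees' lemma \cite[Lemma 1.2.4]{bh} the local $\Ext$ sheaves vanish in degrees below $n-1$, so $i=n$. The same lemma identifies the group, functorially, with $\Hom(W_{h_\eta},W_{h_{\kO_C}})$.

In both cases we have a non-zero map of sheaves commuting with the projections onto the summands of $A$ and with $H^0(\kA(c_1))$, hence with $\kA$. Passing to a summand and twisting, we get a non-zero $\sEnd(\kG)$-linear map $\kG\to\kG\otimes g^*\eta^{\pm1}$.

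Let $D\subset X'$ be the curve $z_1=\dots=z_{n-1}=0$. Since the $z_j$ are general and $X'\to\mP^n$ is separable, $D$ is generically reduced and $\kG$ is free at its generic points. The monomials in the $z_j$ filter $\kG\otimes g^*\kO_C$ with quotients $\kG|_D(-e)$, $e\ge0$. So for some $e\ge0$ there is a non-zero $\sEnd(\kG)$-linear map
\[
 \kG|_D\to\kG|_D\otimes g^*\eta^{\pm1}(-e).
\]
The target has no embedded points, so the map is non-zero at a generic point of $D$. By Schur's lemma it is invertible there. Pull it back to the normalization $\tilde D$ of that component, divide by torsion and take the determinant. We obtain a non-zero section of $(g^*\eta^{\pm1}(-e))^{\otimes\operatorname{rk}G}$ on $\tilde D$. As $\eta$ has degree $0$, we have $e=0$ and this line bundle is trivial.

Taking the norm, we see that the pull-back of $\eta$ to the normalization $\tilde C$ is killed by a positive integer independent of $\eta$. This fails for general $\eta$, because $\Pic^0C$ maps onto the non-zero abelian variety $\Pic^0\tilde C$.
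\end{proof}

\begin{proposition}\label{inf}
Some simple Ulrich sheaf on $Y$ has infinitely many neighbours.
\end{proposition}
\begin{proof}
For an Ulrich sheaf $E$ put $\theta_\xi(E)=\dim H^0(E(-1)\otimes\xi)$. By the Koszul resolution, $E(-1)|_C$ has no cohomology. Hence $\chi(E(-1)\otimes\eta)=0$ for all $\eta$, and $\theta_\eta(E)=0$ for general $\eta$. The same is true for $\eta'$.

We attach Ulrich sheaves to elements of $\Si$ by Higman's linearization \cite{hi}. Repeated use of the identity
\[
 \smtr{1&v\\0&1}\smtr{u+vw&0\\0&1}\smtr{1&0\\-w&1}=\smtr{u&v\\-w&1}
\]
turns $s\in\Si$ into a $t\times t$ matrix $\vi_s=T^+\operatorname{diag}(s,1,\dots,1)\,T^-$ with entries in $\Psi$. Here $T^+$ and $T^-$ are upper and lower unitriangular over $\Si$, and one value of $t$ serves for all $s$ of bounded degree. If $s$ is invertible on all $h_i$, then Proposition~\ref{AB}(3) gives an Ulrich sheaf $E_s=g_*\Ker\vi_s$, and $\theta_\xi(E_s)=\dim\Ker(s|h_\xi)$.

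Let $s,s'$ be two such elements. Since $T^+e_{11}T^-=e_{11}$ for all such triangular matrices, $\smtr{\vi_{s'}&e_{11}\\0&\vi_s}$ is equivalent over $\Si$ to the direct sum of $\smtr{s'&1\\0&s}$ and an identity matrix. Its kernel therefore gives an extension of Ulrich sheaves
\begin{equation}\label{ext}
 0\to E_{s'}\to E\to E_s\to0
\end{equation}
such that
\begin{equation}\label{theta}
 \theta_\zeta(E)=\theta_\zeta(E_{s'})+\dim\bigl(\Ker(s|h_\zeta)\cap\im(s'|h_\zeta)\bigr).
\end{equation}

Suppose that every simple Ulrich sheaf has finitely many neighbours. Fix a general $\eta$. By the Chinese remainder theorem there is $s\in\Si$ acting as $1$ on all $h_i$ and as $0$ on the other composition factors of $h_\eta$. Replacing $s$ by a power, we may assume that $h_\eta=\Ker s\oplus\im s$. Then $s$ is invertible on $h_\eta/\Si\Ker s$, so the composition factors of this module are among the $h_i$. By Lemma~\ref{test}(2) it is zero. Thus $\Ker(s|h_\eta)$ generates $h_\eta$.

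Take $t$ which serves for all degrees up to $\max(\deg s,9m^2)$, and fix $E_s$. Let $r_0$ be the rank of $g_*A^{2t}$. Let $\mathfrak F$ be the set of simple Ulrich sheaves that can be reached from a composition factor of $E_s$ in at most $r_0$ steps from neighbour to neighbour. This set is finite. Choose $\eta'$ so general that it is good, satisfies Lemma~\ref{test}(2), and
\[
 s\text{ is invertible on }h_{\eta'},\qquad\theta_{\eta'}(F)=0\text{ for all }F\in\mathfrak F.
\]
This is possible because the last two conditions are open and hold for $\kO_{C'}$.

The space $U=\Ker(s|h_\zeta)$ maps onto $\Ker(s|h_\eta)$, so $\Si U$ maps onto $h_\eta$. As \eqref{ses} does not split, $\Si U\cap h_{\eta'}$ contains a simple submodule $w$. It is not one of the $h_i$, and $s$ is invertible on it. So $w$ is not a composition factor of $h_\eta$.

Let $\bar\Si$ be the image of $\Si$ in $\End_\aK(h_\zeta\oplus h_1\oplus\dots\oplus h_n)$. Choose $s''\in\bar\Si$ acting as $0$ on $w$ and as $1$ on all other simple $\bar\Si$-modules. After passing to a power, its kernel and image in $h_\zeta$ meet trivially, so $w\not\subseteq s''h_\zeta$. Since $w\subseteq\bar\Si U$ and $\bar\Si$ is spanned by units, there is a unit $v$ with $vU\not\subseteq s''h_\zeta$. As $\dim\bar\Si\le9m^2$, the element $v^{-1}s''$ lifts to an element $s'\in\Si$ of degree at most $9m^2$. It is invertible on $h_\eta$ and on all $h_i$, and $U\not\subseteq s'h_\zeta$. For the extension \eqref{ext}, formula \eqref{theta} now gives
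\begin{equation}\label{less}
 \theta_\zeta(E)<\theta_\zeta(E_{s'})+\theta_\zeta(E_s).
\end{equation}

Divide the composition factors of $E$ into two classes. The first consists of those joined to a factor of $E_s$ by a chain of neighbours that are all factors of $E$. It lies in $\mathfrak F$, since $E$ has length at most $r_0$. There are no extensions between the two classes, so $E=E^1\oplus E^2$ accordingly. The map $E^2\to E_s$ is zero. Hence
\[
 E_{s'}=E^0\oplus E^2,\qquad E^1/E^0\simeq E_s,\qquad\text{where } E^0=E^1\cap E_{s'}.
\]
We have $\theta_\eta(E^0)=0$ because $s'$ is invertible on $h_\eta$. We have $\theta_{\eta'}(E^0)=0$ because the factors of $E^0$ lie in $\mathfrak F$. The Euler characteristics vanish, so by \eqref{glue} the sheaf $E^0(-1)\otimes\zeta$ has no cohomology. Therefore $\theta_\zeta(E^1)=\theta_\zeta(E_s)$ and $\theta_\zeta(E^2)=\theta_\zeta(E_{s'})$. This contradicts \eqref{less}.
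\end{proof}

Singularities in codimension $1$ are handled by the usual method of extensions (cf.\ \cite{fp}), once Frobenius has supplied a suitable module. Now $X$ need not be integral.

\begin{lemma}\label{sing}
Under the hypotheses of Theorem~\ref{main}, if $X$ is not regular in codimension $1$, then $R$ is CM-wild.
\end{lemma}
\begin{proof}
Let $G$ be a faithful CM sheaf. Choose $t$ such that $H^l(G(j))=0$ for $0<l<n$ and $|j|\ge t$. Let $\mathsf F$ be the absolute Frobenius morphism given by a large power $q\ge2t$ of $p$. Then $E=\mathsf F_*(G(t))$ is ACM. We claim that $\mathcal Ext^1(E,E)$ is non-zero at a point of codimension at most $1$.

If $X$ is not reduced at a generic point, then the stalk of $E$ there is a non-zero vector space over the residue field, and the claim is clear. Otherwise $X$ is reduced, since $\kO_X\subseteq\sEnd(G)$ has no embedded points. Let $O$ be a singular local ring of $X$ of dimension $1$, let $\bar O$ be its normalization and $\mathfrak c$ the conductor. Let $N$ be the stalk of $G$ and $\bar N=\bar ON$. Choose $u\in\mathfrak c\bar N$ with zero annihilator. For $q\gg0$ we have $u\notin\mathfrak n^q\bar N$ for all maximal ideals $\mathfrak n$ of $\bar O$. So $u$ generates a free summand of the projective $\bar O$-module $\mathsf F_*\bar N$. This summand lies in $\mathsf F_*(\mathfrak c\bar N)\subseteq\mathsf F_*N$, hence $\bar O$ is a summand of $\mathsf F_*N$. Since $\Hom_O(\bar O,\bar O)\to\Hom_O(O,\bar O)$ is onto, $\Ext^1_O(\bar O,\bar O)$ contains $\Ext^1_O(\bar O/O,\bar O)$. The latter is non-zero because $\bar O$ has depth $1$. The claim follows.

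As $n\ge2$, there are therefore indecomposable summands $M,M'$ of $\Ga_*E$ such that the spaces $T_j=\Ext^1_R(M,M')_j$ have dimension tending to infinity. The degree $0$ endomorphism algebras of $M$ and $M'$ are finite dimensional and local, with radicals $\mathfrak r$ and $\mathfrak r'$. For large $j$ there is no non-zero map $M'(j)\to M$, and there are $\epsilon_0,\epsilon_1,\epsilon_2\in T_j$ that are linearly independent modulo $\mathfrak r'T_j+T_j\mathfrak r$. For $\La=\aK\langle x,y\rangle$ let $\kM$ be the extension of $M\otimes\La$ by $M'(j)\otimes\La$ with class $\epsilon_0\otimes1+\epsilon_1\otimes x+\epsilon_2\otimes y$.

A map $\sigma:\kM\otimes_\La L\to\kM\otimes_\La L'$ induces maps $M'(j)\otimes L\to M'(j)\otimes L'$ and $M\otimes L\to M\otimes L'$ compatible with the extension classes. Reduce them modulo the radicals and compare the coefficients of $\epsilon_0,\epsilon_1,\epsilon_2$. We find that both reduce to the same $\La$-linear map $\bar\sigma:L\to L'$. The assignment $\sigma\mapsto\bar\sigma$ respects sums, compositions and identities, and an endomorphism with $\bar\sigma=0$ is nilpotent. Hence $\kM$ is strict.
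\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Apply Proposition~\ref{inf} in case (F). The embedded variety $X^{(q)}$ is obtained from $X$ by an automorphism of $\aK$. So $X$ also has a simple Ulrich sheaf with infinitely many neighbours, and Lemma~\ref{ulr}(2) applies.

(2) By Lemma~\ref{sing} we may suppose that $X$ is regular in codimension $1$. A CM sheaf is then the direct image of its restriction to the regular locus. So $X$ and $\tilde X$ have the same CM sheaves and the same ACM sheaves, and we may treat the components separately. By (1) it remains to consider an integral $X$ of sectional genus $0$. We recall why $\tilde X$ is then a variety of minimal degree.

Cut $\tilde X=X_n\supset\dots\supset X_2\supset X_1$ by general hyperplanes of $\mP^N$. These sections satisfy $S_2$, and by Bertini's theorems they are irreducible and regular in codimension $1$. So they are normal, and $X_1\simeq\mP^1$ lies in the smooth locus of $X_2$. A resolution of $X_2$ contains a smooth rational curve of positive self-intersection, so it is rational and $H^1(\kO_{X_2})=0$.

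Let $S^{(i)}$ be the section ring of $X_i$. The map $S^{(2)}\to S^{(1)}$ is onto in degree $1$, hence onto. So $S^{(2)}$ is standard graded and Cohen--Macaulay. If $S^{(i)}$ has these properties and $i\ge2$, then all maps $H^1(\kO_{X_{i+1}}(j-1))\to H^1(\kO_{X_{i+1}}(j))$ are onto. These groups vanish for $j\ll0$ by normality, hence for all $j$. So $S^{(i)}$ is the quotient of $S^{(i+1)}$ by a linear form, and $S^{(i+1)}$ has the same properties.

Thus $\tilde X$ is an arithmetically Cohen--Macaulay variety of minimal degree. By the theorem of \cite{fp} quoted in the Introduction, it is ACM-wild unless it is in the list \eqref{list}.
\end{proof}

\section{Applications}

For smooth varieties the two kinds of wildness have the same exceptions.

\begin{corollary}
In positive characteristic, a smooth connected projective variety of dimension at least $2$, with any very ample polarization, is strictly Ulrich wild unless it is in the list \eqref{list}. Outside this list, every finite dimensional $\aK$-algebra is therefore the endomorphism algebra of an Ulrich bundle on the variety.
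\end{corollary}
\begin{proof}
For positive sectional genus use Theorem~\ref{main}(1) with $G=\kO_X$. Otherwise the variety has minimal degree in its complete embedding, by the proof of Theorem~\ref{main}(2). Smooth varieties of minimal degree outside \eqref{list} are strictly Ulrich wild by \cite{fp}. For the last statement apply the full embedding to the regular module of the opposite algebra.
\end{proof}

The next corollary is the form that the criterion \eqref{dt} takes for general rings.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, suppose that $H^d_{\mathfrak m}(R)_j\ne0$ for some $j>1-d$. Then $R$ is CM-wild. If $X$ is regular in codimension $1$, it is strictly Ulrich wild. For a Cohen--Macaulay ring these conclusions hold as soon as $(R/\mathbf y)_c\ne0$ for some $c>m-d+1$, in the notation of \eqref{dt}.
\end{corollary}
\begin{proof}
By Lemma~\ref{sing} we may suppose that $X$ is regular in codimension $1$. Then $H^d_{\mathfrak m}(R)_j=H^n(\tilde X,\kO(j))$. On a variety of minimal degree this group vanishes for $j>-n$. So some component of $X$ has positive sectional genus, and Theorem~\ref{main}(1) applies to it. If $R$ is Cohen--Macaulay, then $(R/\mathbf y)_c$ embeds in $H^d_{\mathfrak m}(R)_{c-m}$.
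\end{proof}

In characteristic $0$ an asymptotic statement survives.

\begin{corollary}
In any characteristic, let $X$ be integral and carry a non-zero CM sheaf. Then the $q$-th Veronese image of $X$ is strictly Ulrich wild for all sufficiently large $q$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{inf} in case (V) and Lemma~\ref{ulr}(2).
\end{proof}

By \cite{a1,a2} one cannot take $q=1$ here, and both parts of Theorem~\ref{main} fail over $\mathbb C$ for smooth surfaces. We do not know whether part (2) holds in characteristic $0$ if $X$ is assumed to carry a faithful ACM sheaf. In positive characteristic, integral varieties of sectional genus $0$ that are singular in codimension $1$ are ACM-wild by Lemma~\ref{sing}, provided they carry a non-zero CM sheaf. Our method does not decide whether they are all strictly Ulrich wild.

\end{document}
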